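\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}_0}
\newcommand{\field}{\Bbbk}
\newcommand{\Int}{\mathbb{I}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\spn}{span}

\title{Homology of Complexes of Persistence Modules\\ from the Pivots of a Matrix Product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dey, Russold, and Samaga proved that the barcode of the homology of a complex of persistence modules, free or not, can be computed in cubic time. We give a short proof by linear algebra over the ground field. We list equations for the cycles and spanning vectors for the boundaries, evaluate the equations on the vectors, and column reduce the resulting matrix. Its pivots are the bars. No kernel is computed, and the complex is not replaced by a free one. The presentations need not be reduced or form a complex, and every bar comes with a representative. The same argument computes canonical presentations of morphisms and proves the correctness of the original homology algorithm.
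\end{abstract}

\section{Introduction}

Persistent homology records how the homology of an object changes along a parameter. Its algebraic input is a \emph{complex of persistence modules}
\begin{equation}\label{eq:complex}
L\xrightarrow{\ \phi\ }M\xrightarrow{\ \psi\ }N,\qquad \psi\circ\phi=0,
\end{equation}
and its output is the barcode of $H=\ker\psi/\im\phi$. For a simplicial filtration the three modules are free, and the persistence algorithm \cite{ELZ,ZC} applies. For simplicial towers and persistent sheaves, chains can die and freeness is lost. The main theorem of Dey, Russold, and Samaga \cite{DRS} states that \emph{the barcode of $H$ can still be computed in $O(n^3)$ time}. Here \eqref{eq:complex} is given either by presentation matrices of size $O(n)\times O(n)$, or by the matrices of all its linear maps, in which case $n$ is the total dimension. Our aim is a simpler proof of this theorem, for both kinds of input.

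The proof in \cite{DRS} has three parts. An induction over the indices converts the linear maps into presentations (algorithm \textbf{PresPersMod}). The presentations are then enlarged until the lifts of $\phi$ and $\psi$ compose to zero. Finally, diagram chases give a presentation of $\ker\psi$, a lift of $\phi$ to it, and a presentation of $H$, from which two reductions extract the barcode (algorithm \textbf{PresHom}).

We observe that generators for $\ker\psi$ are never needed. The cycles and boundaries at all indices form two increasing chains of subspaces, or \emph{flags}, in a single vector space. The first is naturally described by equations, which we take as the rows of a matrix $X$. The second is naturally described by spanning vectors, which we take as the columns of a matrix $Y$. However redundant these lists are, the pivots of $XY$ after column reduction give the barcode. This leads to: 1) a complete proof of the theorem for arbitrary presentations, consisting of Proposition~\ref{prop:flags} and Theorem~\ref{thm:main} (Section~\ref{sec:homology}); 2) the theorem for input given by linear maps, and a replacement for \textbf{PresPersMod} with the same input, output, and bound (Section~\ref{sec:presentations}); and 3) a short proof that \textbf{PresHom} itself is correct (Section~\ref{sec:preshom}). The enlargement step disappears. No result from the literature is used beyond the basic notions of Section~\ref{sec:background}.

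Several other approaches to the problem are known. Skraba and Vejdemo-Johansson \cite{SV}, Torras-Casas \cite{Torras}, and Moy \cite[Section 10.4]{Moy} develop algorithms for kernels and quotients and compose them. Dey and Russold \cite{DR} avoid the enlargement, over any finite poset, by a correction term that yields a projective complex with the same homology. For one parameter this is the shortest earlier route we know: lift the maps to the relations, solve for the correction term, compare the two homologies, and invoke the correctness of the persistence algorithm. Our proof takes none of these steps.

Closest to our argument is the algorithm of Lentz, Henselman-Petrusek, and Ziegelmeier \cite{LHZ} for the relative homology of two filtrations of a cell complex. They also read the barcode from a common basis of the cycles and the boundaries, after appending a last index at which everything dies. One U-match factorization \cite{Umatch} gives them a basis for each flag, and a second compares the two bases. That two flags have a common basis is classical (the Bruhat decomposition), and ordering rows by one filtration and columns by another is familiar from image persistence \cite{CEHM}. Proposition~\ref{prop:flags} is a form of the usual pivot argument behind these facts. Our contribution is to apply it to redundant lists taken from the input, so that no basis for either flag has to be found first. We have not seen this step, or the resulting matrix \eqref{eq:omega}, elsewhere.

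\textbf{Applications:} The cubic bounds of \cite{DRS} for towers, cosheaves over towers, and persistent sheaves on simplicial complexes follow directly (Section~\ref{sec:applications}). The reductions from posets to simplicial complexes in \cite{DRS} are independent of the main theorem and are not treated here.

\section{Persistence modules, presentations, and matrices}\label{sec:background}

We fix a field $\field$ and count field operations and comparisons of indices at unit cost. A \emph{persistence module} $M$ consists of finite-dimensional vector spaces $M(a)$, $a\in\N$, and linear maps $M(a)\to M(a+1)$, which we assume to be isomorphisms for large $a$. A morphism is a family of linear maps commuting with these. The \emph{interval module} $\Int_{[b,d)}$ is $\field$ for $b\le a<d$ and zero elsewhere, with identity maps where possible. If $M\cong\bigoplus_j\Int_{[b_j,d_j)}$, the non-empty intervals $[b_j,d_j)$ form the \emph{barcode} of $M$.

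The rows and columns of our matrices carry \emph{degrees} in $\N\cup\{\infty\}$. A product takes its row degrees from the left factor and its column degrees from the right factor. For $a\in\N$ we write
\begin{align*}
\ker_aX&=\{v \mid \text{every row of $X$ of degree $>a$ annihilates $v$}\},\\
\im_aY&=\spn\{\text{columns of $Y$ of degree $\le a$}\}.
\end{align*}
Both subspaces grow with $a$.

A module is \emph{free} if it has the form $Q=\bigoplus_{i=1}^s\Int_{[b_i,\infty)}$. We identify $Q(a)$ with the subspace of $\field^s$ spanned by the unit vectors $e_i$ with $b_i\le a$, and call $e_i$ a \emph{generator} of degree $b_i$. The maps of $Q$ are then inclusions. In the language of graded $\field[t]$-modules \cite{ZC}, we have set $t=1$. A morphism of free modules acts at every index by the same matrix $f$ over $\field$, whose rows and columns carry the degrees of the generators. Its image at $a$ is $\im_af$.

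We write $I$ for the identity matrix on the generators of a free module $Q$, where \emph{the rows carry the degrees of the generators and all columns have degree $\infty$}. Thus
\begin{equation}\label{eq:identity}
\ker_aI=Q(a)\qquad\text{and}\qquad\im_aI=0.
\end{equation}

\begin{definition}[Presentation]
A presentation of \eqref{eq:complex} is a commutative diagram
\begin{equation}\label{eq:presentation}
\begin{CD}
0 @<<< L @<{\lambda}<< P_0 @<{p}<< P_1\\
@. @VV{\phi}V @VV{f_0}V @VV{f_1}V\\
0 @<<< M @<{\mu}<< Q_0 @<{q}<< Q_1\\
@. @VV{\psi}V @VV{g_0}V @VV{g_1}V\\
0 @<<< N @<{\nu}<< R_0 @<{r}<< R_1
\end{CD}
\end{equation}
with exact rows and free modules $P_i,Q_i,R_i$. One row presents a module, and two consecutive rows present a morphism. The columns of $p,q,r$ are the \emph{relations}. A presentation is \emph{reduced} if $p,q,r$ are injective. It is \emph{canonical} if the relations of each module are distinct unit vectors, each of larger degree than the generator it kills.
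\end{definition}

In a canonical presentation each generator stands for one bar. Its degree is the \emph{birth}, and the degree of its relation, or $\infty$ if it has none, is the \emph{death}. Note that $\psi\circ\phi=0$ does not force $g_0f_0=0$.

The \emph{pivot} of a non-zero column is the row of its lowest non-zero entry. To \emph{column reduce} a matrix, we process its columns from left to right. While the current column shares its pivot with an earlier one, we cancel that entry by subtracting a multiple of the earlier one. Each subtraction moves a pivot up or clears a column, so an $O(n)\times O(n)$ matrix takes $O(n^3)$ time. At the end, the non-zero columns have distinct pivots and are therefore independent. In particular, a column becomes zero exactly if it lies in the span of the earlier columns.

\section{Computing homology from presentations}\label{sec:homology}

We first show how to find a common basis of two flags, one given by equations and one by spanning vectors. Let $Y$ be a matrix whose columns span a subspace $V\subseteq\field^s$, and let $X$ be a matrix with $s$ columns that is injective on $V$. Sort the rows of $X$ and the columns of $Y$ by increasing degree, breaking ties arbitrarily. Column reduce $XY$. The result is $XY'$, where $Y'$ arises from $Y$ by the same column operations. For each non-zero column $j$ of $XY'$, let $b_j$ be the degree of its pivot, let $d_j$ be the degree of the column, and let $v_j$ be column $j$ of $Y'$.

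\begin{proposition}\label{prop:flags}
The $v_j$ form a basis of $V$, and for every $a\in\N$,
\begin{equation}\label{eq:flags}
\im_aY=\spn\{v_j\mid d_j\le a\},\qquad V\cap\ker_aX=\spn\{v_j\mid b_j\le a\}.
\end{equation}
If $\im_aY\subseteq\ker_aX$ for all $a$, then the persistence module $a\mapsto(V\cap\ker_aX)/\im_aY$, with the maps induced by inclusion, is isomorphic to $\bigoplus_j\Int_{[b_j,d_j)}$.
\end{proposition}

\begin{proof}
\begin{enumerate}
\item Since $X$ is injective on $V$, the $v_j$ are exactly the non-zero columns of $Y'$. Subtracting a multiple of a column from a later one preserves the span of every initial set of columns. Hence the $v_j$ span $V$, and the first equation holds.

\item Let $v=\sum_jc_jv_j$ with some $c_j\ne0$. The columns $Xv_j$ have distinct pivots, so $Xv\neq0$, and its pivot is the lowest of the pivots of those $Xv_j$ with $c_j\ne0$. Hence the $v_j$ are independent. Moreover, $v\in\ker_aX$ if and only if this pivot has degree at most $a$, that is, if and only if $b_j\le a$ whenever $c_j\ne0$. This is the second equation.

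\item By \eqref{eq:flags}, the classes of the $v_j$ with $b_j\le a<d_j$ form a basis of the quotient at $a$. The map to the next index sends the class of $v_j$ to the class of $v_j$, which is zero once the index reaches $d_j$. This is the claimed direct sum.\qedhere
\end{enumerate}
\end{proof}

It remains to write down $X$ and $Y$ for the homology. We call the resulting algorithm \textbf{FlagHom}.

\medskip
\noindent\textbf{Input:} The matrices $q,r,f_0,g_0$ of any presentation \eqref{eq:presentation}.

\noindent\textbf{Step 1:} Go through the columns of $\begin{pmatrix}r&I\end{pmatrix}$ by increasing degree, and keep those outside the span of the earlier ones. They form an invertible matrix $S$. Give row $i$ of $S^{-1}$ the degree of column $i$ of $S$.

\noindent\textbf{Step 2:} With $I$ now the identity on the generators of $Q_0$, form
\[
X=\begin{pmatrix}I\\ S^{-1}g_0\end{pmatrix},\qquad Y=\begin{pmatrix}f_0&q&I\end{pmatrix}.
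\]

\noindent\textbf{Step 3:} Sort the rows and columns of $XY$ by degree, and column reduce it.

\noindent\textbf{Output:} For each non-zero column, the interval $[\text{degree of its pivot},\ \text{degree of the column})$, unless it is empty.

\begin{theorem}\label{thm:main}
For every presentation of a complex \eqref{eq:complex}, the output of \textbf{FlagHom} is the barcode of $H=\ker\psi/\im\phi$. On matrices of size $O(n)\times O(n)$ it runs in $O(n^3)$ time.
\end{theorem}

\begin{proof}
Let $B_a\subseteq Z_a\subseteq Q_0(a)$ be the preimages of $\im\phi(a)\subseteq\ker\psi(a)$ under the surjection $\mu(a)$. Then $\mu$ induces isomorphisms $Z_a/B_a\cong H(a)$ that commute with the maps to the next index. Since \eqref{eq:presentation} commutes and has exact rows,
\begin{equation}\label{eq:ZB}
Z_a=\{x\in Q_0(a)\mid g_0x\in\im_ar\},\qquad B_a=\im_af_0+\im_aq.
\end{equation}
Step 1 ensures $\im_ar=\im_aS$. Also $\im_aS=\ker_aS^{-1}$, because $S^{-1}y$ lists the coefficients of $y$ in the columns of $S$. Together with \eqref{eq:identity}, this turns \eqref{eq:ZB} into
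\[
Z_a=\ker_aX,\qquad B_a=\im_aY.
\]
Because of their identity blocks, $X$ is injective and the columns of $Y$ span the whole space $V=\field^s$, where $s$ is the number of generators of $Q_0$. So Proposition~\ref{prop:flags} shows that the output is the barcode of $H$. Each step is a constant number of sortings, products, and Gaussian eliminations on $O(n)\times O(n)$ matrices.
\end{proof}

This proves the main theorem for presented input, without the assumptions of \cite[Theorem 11]{DRS} that the presentation be reduced and that $g_0f_0=0$ and $g_1f_1=0$. The bar $[b_j,d_j)$ is represented by the cycle $\mu(v_j)\in M(b_j)$. The vector $v_j$ is already displayed in the reduced matrix, in the rows that come from $I$.

For a canonical presentation, $S$ is a permutation matrix, and Step 1 just labels the rows of $g_0$ by the deaths of $N$. In $Y$ we may omit the columns of $I$ that repeat a column of $q$, since this changes neither $V$ nor any $\im_aY$. The whole algorithm is then \emph{one} column reduction of the matrix
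\begin{equation}\label{eq:omega}
\bordermatrix{ & \text{births of }L & \text{deaths of }M\cr
\text{births of }M & f_0 & \mathrm{id}\cr
\text{deaths of }N & g_0f_0 & g_0},
\end{equation}
sorted by the indicated degrees.

\begin{example}
Over $\mathbb{Z}_2$, consider the complex
\[
\Int_{[3,5)}\longrightarrow\Int_{[0,4)}\oplus\Int_{[1,\infty)}\longrightarrow\Int_{[0,2)},\qquad f_0=\begin{pmatrix}1\\0\end{pmatrix},\quad g_0=\begin{pmatrix}1&1\end{pmatrix}.
\]
The composite vanishes because the outer intervals are disjoint, but $g_0f_0\neq0$. The matrix \eqref{eq:omega} and its reduction are
\[
\bordermatrix{ &3&4&\infty\cr 0&1&1&0\cr 1&0&0&1\cr 2&1&1&1}
\qquad\text{and}\qquad
\bordermatrix{ &3&4&\infty\cr 0&1&0&1\cr 1&0&0&\mathbf{1}\cr 2&\mathbf{1}&0&0}.
\]
The pivots give the bars $[2,3)$ and $[1,\infty)$. The first two rows show their representatives $e_1$ and $e_1+e_2$.
\end{example}

\section{Computing presentations from linear maps}\label{sec:presentations}

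Suppose now that the modules and morphisms are given by the matrices of their linear maps at the indices $0,\dots,m$, and that from index $m$ on the maps of each module are isomorphisms. Let the spaces at index $i$ have dimension $O(n_i)$, where $n_i\ge1$, and put $n=\sum_{i=0}^mn_i$.

Since Theorem~\ref{thm:main} accepts any presentation, we can use one that requires no computation. It is the standard resolution of a quiver representation; see \cite{CB}. Let $A_i\colon M(i)\to M(i+1)$ be the maps of $M$. The generators of the \emph{standard presentation} of $M$ are the basis vectors of $M(0)\oplus\dots\oplus M(m)$, where those of $M(i)$ have degree $i$. For each basis vector $x$ of $M(i)$ with $i<m$ there is one relation $A_ix-x$, of degree $i+1$.

\begin{proposition}\label{prop:standard}
These generators and relations present $M$. A morphism $\psi\colon M\to N$ lifts to the generators and to the relations by the block diagonal matrices with blocks $\psi(i)$.
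\end{proposition}

\begin{proof}
Let $\mu(a)\colon\bigoplus_{i\le\min(a,m)}M(i)\to M(a)$ be the sum of the maps $M(i)\to M(a)$. It kills the relations of degree at most $a$. Modulo these relations, every vector equals one in the last summand, and on that summand $\mu(a)$ is an isomorphism. Hence $\mu(a)$ is onto, and these relations span its kernel. The block diagonal matrices make the diagram commute because $\psi$ commutes with the maps of $M$ and $N$.
\end{proof}

The standard presentation of \eqref{eq:complex} has matrices of size $O(n)\times O(n)$, which are copied from the input. So Theorem~\ref{thm:main} gives the main theorem for the second kind of input.

\begin{corollary}\label{cor:raw}
If \eqref{eq:complex} is given by its linear maps, then \textbf{FlagHom}, applied to the standard presentation, computes the barcode of $H$ in $O(n^3)$ time.\qed
\end{corollary}

Canonical presentations are thus not needed for the theorem. They are still useful for compressing the input, and \cite[Theorem 13]{DRS} computes them in cubic time. This too follows from Proposition~\ref{prop:flags}.

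\begin{theorem}\label{thm:canonical}
From the linear maps of a morphism $\psi\colon M\to N$, a canonical presentation of $\psi$ can be computed in $O(n^3)$ time.
\end{theorem}

\begin{proof}
Start from the standard presentation $q,r,g_0$, and apply Proposition~\ref{prop:flags} to $X=I$ and $Y=\begin{pmatrix}q&I\end{pmatrix}$. It yields an invertible matrix $T_M$ with columns $v_j$ such that
\[
Q_0(a)=\spn\{v_j\mid b_j\le a\},\qquad \ker\mu(a)=\im_aq=\spn\{v_j\mid d_j\le a\}.
\]
Here $b_j$ is finite, and $b_j\le d_j$ because $\im_aq\subseteq Q_0(a)$. So $M$ is presented by generators $v_j$ of degree $b_j$, with the relation $v_j$ in degree $d_j$ whenever $d_j<\infty$. Do the same for $N$. In the new generators the lift of $\psi$ is $T_N^{-1}g_0T_M$.

A generator with $b_j=d_j$ is a relation from the moment it appears. Deleting all such generators of $M$ and $N$, along with their relations and their columns and rows in the lift, changes neither the presented modules nor the induced morphism. What remains is canonical. At each index the lift maps the span of the relations of $M$ into that of $N$. As the relations are unit vectors, the submatrix of the lift on the finite bars serves as $g_1$. In all we used two reductions, one inversion, and two products.
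\end{proof}

\section{Reduced complexes of presentations}\label{sec:preshom}

Theorem 11 of \cite{DRS} is phrased for the particular algorithm \textbf{PresHom}. We now recover it in that form, together with the presentation of $H$ on which it rests \cite[Theorem 10]{DRS}. Assume, as is done there, that \eqref{eq:presentation} is reduced and $g_0f_0=0$. Put
\[
D=\begin{pmatrix}g_0&-r\end{pmatrix},\qquad E=\begin{pmatrix}f_0&-q\\0&-g_1\end{pmatrix},
\]
so that $DE=0$. With rows and columns sorted by degree, \textbf{PresHom} first column reduces $D$. Let $J$ be the set of columns that become zero. It then column reduces the matrix $E_J$ formed by the rows of $E$ in $J$. Each pivot gives the interval from the degree of its row to that of its column, and each other row of $E_J$ gives the interval from its degree to $\infty$.

\begin{theorem}\label{thm:preshom}
The morphism $E\colon P_0\oplus Q_1\to\ker D$ is a presentation of $H$, and the non-empty intervals returned by \textbf{PresHom} are the barcode of $H$. On matrices of size $O(n)\times O(n)$ it runs in $O(n^3)$ time.
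\end{theorem}

\begin{proof}
Let $V$ be the null space of the matrix $D$, and let $V_a=V\cap(Q_0(a)\oplus R_1(a))$ be the kernel of the morphism $D$ at $a$. Since $r$ is injective, \eqref{eq:ZB} shows that $(x,y)\mapsto x$ maps $V_a$ bijectively onto $Z_a$, and it maps $\im_aE\subseteq V_a$ onto $B_a$. Hence $H$ is isomorphic to $a\mapsto V_a/\im_aE$.

Let $X$ consist of the rows of $I$ in $J$, and let $Y$ be $E$ followed by a basis of $V$ in degree $\infty$. The last non-zero coordinate of a non-zero $v\in V$ lies in $J$, since $Dv=0$ expresses that column of $D$ by earlier ones. Therefore $X$ is injective on $V$ and $V\cap\ker_aX=V_a$. By Proposition~\ref{prop:flags}, the module $\ker D$ is free, and reducing $XY$ gives the barcode of $H$.

The columns of finite degree in $XY$ form $E_J$, and they are reduced exactly as in \textbf{PresHom}. Since $XY$ has $|J|$ rows and rank $\dim V=|J|$, every other row becomes the pivot of a column of degree $\infty$. So the two outputs agree. The running time is that of two reductions.
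\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Towers and cosheaves over towers}

Let $\emptyset=K_0\to\dots\to K_m$ be a simplicial tower in which each map adds one simplex or identifies two vertices. Let $F$ be a non-zero cosheaf on $K_m$, and give each simplex $\sigma$ of $K_i$ the space $F^i(\sigma)$ that $F$ assigns to its image in $K_m$. The $k$-chains at index $i$ are the direct sum of the $F^i(\sigma)$ over all $k$-simplices $\sigma$. The constant cosheaf gives the ordinary homology of the tower. Let $n$ be the number of added simplices times $\max_\sigma\dim F(\sigma)$.

\begin{corollary}
The barcode of the $k$-th cosheaf homology of the tower can be computed in $O(n^3)$ time.
\end{corollary}

\begin{proof}
We sweep the tower as in \cite{DRS,DR}, with no row or column operations. Fix orientations of the simplices and bases of the spaces of $F$. Each map of the tower then sends a basis chain to zero or, up to sign, to a basis chain. For each current basis chain we store a signed generator that represents it.

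When a simplex is added, each of its basis chains gets a new generator. Its boundary, written in the stored generators, is its column in the lift of the boundary map. When two vertices are identified, the map on chains is onto. Its kernel has a basis consisting of the basis chains sent to zero and one signed difference for each pair that merges. We append these as relations, written in the stored generators, and from then on store one generator for each merged pair.

By induction on the index, this presents the chain modules and the boundary maps. There are at most $n$ generators. There are at most $n$ relations, since each lowers the dimension by one. The sweep has at most $2n$ steps on at most $n$ simplices with $O(\log n)$ vertices each, so it fits within $O(n^3)$ time. Now apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Persistent sheaves on simplicial complexes}

Let $F_0\to\dots\to F_m$ be a sequence of sheaves on a finite simplicial complex, continued by isomorphisms, and let $n=\sum_i\sum_\sigma\dim F_i(\sigma)$. The cochains in three consecutive dimensions form a complex \eqref{eq:complex} of total dimension at most $n$. Its linear maps are block matrices whose blocks are, up to sign, the given restriction maps and sheaf morphisms. Corollary~\ref{cor:raw} therefore computes the barcode of the sheaf cohomology in $O(n^3)$ time.

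\section{Conclusion}

The cubic bound for the homology of a complex of persistence modules follows from one statement about two flags, applied to equations for the cycles and spanning vectors for the boundaries. The same statement yields canonical presentations and the correctness of \textbf{PresHom}. It relies on the total order of the indices, so it does not replace the constructions of \cite{DR} over general posets. We make no claim about speed in practice. Whether the single reduction of \eqref{eq:omega} is faster than the earlier methods on sparse input remains to be tested.

\end{document}
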